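\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cp}{\mathscr{C}_{+}}
\newcommand{\co}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\strict}{\subseteq_{\mathrm{str}}}
\newcommand{\ui}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The band hierarchy in the Kohmoto model]{A short proof of the hierarchical structure of the spectral bands in the Kohmoto model}
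\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band, Beckus and Loewy proved that the spectral bands of the periodic Kohmoto operators nest and interlace according to two types, at every non-zero coupling. We give a short proof of their theorem from Floquet theory and two classical trace identities. The bands are constructed directly at the given coupling, so Raymond's theorem for large coupling is recovered as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Given a \emph{frequency} $\alpha\in[0,1]$ and a \emph{coupling constant} $V\in\R$, let $H_{\alpha,V}$ act on $\ell^2(\Z)$ by
\[
(H_{\alpha,V}\psi)(n):=\psi(n+1)+\psi(n-1)+V\omega_\alpha(n)\psi(n),
\qquad
\omega_\alpha(n):=\chi_{[1-\alpha,1)}(n\alpha \bmod 1).
\]
These operators make up the \emph{Kohmoto model} \cite{KKT83}. For a reduced fraction $\alpha=\frac pq$ and $V\neq0$, the spectrum is a union of $q$ disjoint compact intervals, the \emph{spectral bands}. The subject of this paper is the relative position of the bands of different rational frequencies.

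The frequencies are indexed by their continued fraction expansions. Put
\[
\Cp:=\{[0,0,c_1,\ldots,c_k] : k\in\N_0,\ c_1,\ldots,c_k\in\N\},
\]
and define $\varphi:\Cp\to[0,1]$ by $\varphi([0,0]):=0$ and
\[
\varphi([0,0,c_1,\ldots,c_k]):=\frac{1}{c_1+\frac{1}{\ddots+\frac{1}{c_k}}}.
\]
Relative to $\co\in\Cp$, a band may be of \emph{type $A$} or of \emph{type $B$}. The type says which preceding spectrum contains the band, and how the bands of the following spectra nest and interlace inside it. Section~\ref{sec:types} has the precise definitions. We give a new proof of the following theorem of Band, Beckus and Loewy \cite[Thm.~1.1]{BBL26}.

\begin{thm}\label{thm:main}
Let $\co\in\Cp$ and $V\neq0$. Each spectral band of $\sigma(H_{\varphi(\co),V})$ has exactly one of the types $A$ and $B$. The type of the $j$-th band from the left is constant on $V>0$ and constant on $V<0$.
\end{thm}

Sorting bands by the way they are nested goes back to Casdagli \cite{Cas86}. Raymond \cite{Ray95} established the case $V>4$; see also the account in \cite{BBBRT24}. The extension to all $V\neq0$ is a main input to the solution of the Sturmian dry ten Martini problem \cite{BBL24}. The only earlier proof of this extension that we know is the one in \cite{BBL26}. It starts from Raymond's theorem and lowers the coupling to zero. Collisions of band edges along the way are ruled out by an interlacing theorem for Floquet--Bloch matrices, an admissibility criterion, index identities and Chebyshev estimates.

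None of these tools is needed here. For $V>4$, certain triples of spectra have no point in common, and this fails at small coupling. We observe that a weaker property survives, and that it suffices. The proof consists of
\begin{itemize}
\item an exclusion lemma: the intersection of such a triple never contains a whole band, see Lemma~\ref{lem:exclusion};
\item a phase function on each band, from which the intermediate value theorem produces interlacing sub-bands, see Proposition~\ref{prop:subdivision};
\item a count which shows that all bands arise in this way, see Proposition~\ref{prop:dichotomy}.
\end{itemize}
The coupling stays fixed in all three steps, and its sign plays no role. We quote only elementary facts on continued fractions and the Floquet theory of a general periodic potential (Proposition~\ref{prop:floquet}).

Several ingredients have precedents. The definitions, the simultaneous use of both expansions of a rational number, and the plan of deducing the forward type from the backward type come from \cite{BBL26}. The trace identities are classical \cite{Sut87,BIST89,Ray95}, and their form \eqref{eq:square} is a standard tool at large coupling \cite{Ray95,KKL03,FLW09}. Counting bands against the degree of the trace is also familiar from that regime, and our count appears in \cite[Cor.~3.5]{BBL26} as a consequence of the theorem. For $V>20$, sub-bands are located by writing the trace as $2\cos\theta$ in \cite{LW04,FLW09}. Our phase is the modified Pr\"ufer angle (see \cite{KLS98}), applied to the trace recursion in place of the eigenvalue equation.

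Section~\ref{sec:types} recalls the two types. In Section~\ref{sec:main} we state the exclusion lemma and the subdivision of a band, and deduce Theorem~\ref{thm:main} from them. The former is proved in Section~\ref{sec:traces}, along with the trace identities, and the latter in Section~\ref{sec:phase}. Appendix~\ref{app:words} verifies the usual recursion for the transfer matrices.

\section{The two types of spectral bands}\label{sec:types}

The notions in this section are those of \cite[Sec.~2]{BBL26}. Let $\co=[0,0,c_1,\ldots,c_k]\in\Cp$. For an integer $m\geq-1$, we write $[\co,m]$ for the tuple obtained by appending $m$. Set $(p_{-1},q_{-1}):=(1,0)$, $(p_0,q_0):=(0,1)$ and
\[
(p_j,q_j):=c_j(p_{j-1},q_{j-1})+(p_{j-2},q_{j-2}),\qquad 1\leq j\leq k.
\]
By \cite[Ch.~I]{Khi64}, we have for $m\in\N$
\begin{equation}\label{eq:cf}
\varphi(\co)=\frac{p_k}{q_k},\qquad
p_{k-1}q_k-p_kq_{k-1}=(-1)^k,\qquad
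\varphi([\co,m])=\frac{mp_k+p_{k-1}}{mq_k+q_{k-1}}.
\end{equation}
For $m\in\{-1,0\}$ the last formula serves as a definition, with $\frac{\pm1}{0}:=\infty$. The only values outside $[0,1]$ are $\varphi([0,0,-1])=-1$ and $\varphi([0,0,0])=\varphi([0,0,1,-1])=\infty$. For $m\in\N$ we get
\begin{equation}\label{eq:dual}
\begin{gathered}
\varphi([\co,m,0])=\varphi(\co),\\
\varphi([\co,m,-1])=\varphi([\co,m-1]),\qquad
\varphi([\co,m,1])=\varphi([\co,m+1]).
\end{gathered}
\end{equation}
We put $q_\co:=q_k$ and $q_{[\co,0]}:=q_{k-1}$, so that
\begin{equation}\label{eq:q}
q_{[\co,m]}=mq_\co+q_{[\co,0]}\quad\text{and}\quad q_{[\co,m,0]}=q_\co,\qquad m\in\N.
\end{equation}
To each of the above tuples $\dd$ we attach the set
\[
\sigma_\dd=\sigma_\dd(V):=
\begin{cases}
\sigma(H_{\varphi(\dd),V}), & \varphi(\dd)\in[0,1],\\
[-2-V,2-V], & \varphi(\dd)=-1,\\
\R, & \varphi(\dd)=\infty.
\end{cases}
\]
Its connected components are its \emph{(spectral) bands}. The next fact is well known \cite{Ray95,BBBRT24}; a proof is included in Section~\ref{sec:traces}.

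\begin{prop}\label{prop:bands}
For $\co\in\Cp$ and $V\neq0$, the set $\sigma_\co(V)$ has exactly $q_\co$ bands. They are compact intervals of positive length, and the endpoints of the $j$-th band are continuous functions of $V\neq0$.
\end{prop}

For closed intervals $I$ and $J$, write $L(I):=\inf I$, $R(I):=\sup I$ and
\begin{align*}
I\strict J\quad&:\Longleftrightarrow\quad L(J)<L(I)<R(I)<R(J),\\
I\prec J\quad&:\Longleftrightarrow\quad L(I)<L(J)\ \text{ and }\ R(I)<R(J).
\end{align*}
The relation $I\prec J$ allows $I$ and $J$ to overlap.

\begin{defn}\label{def:backward}
Let $\co\in\Cp$. A band $I$ of $\sigma_\co$ has
\begin{itemize}
\item \emph{backward type $A$} if $I\strict J$ for some band $J$ of $\sigma_{[\co,0]}$;
\item \emph{backward type $B$} if $I\strict J$ for some band $J$ of $\sigma_{[\co,-1]}$.
\end{itemize}
The \emph{weak backward types} are defined with $\subseteq$ in place of $\strict$. As $I$ is connected, they amount to $I\subseteq\sigma_{[\co,0]}$ and $I\subseteq\sigma_{[\co,-1]}$, respectively.
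\end{defn}

\begin{defn}\label{def:forward}
Let $\co\in\Cp$ and $m\in\N$. A band $I$ of $\sigma_\co$ has \emph{$m$-forward type $A$} if the following holds with $M=m-1$, and \emph{$m$-forward type $B$} if it holds with $M=m$. There are bands $I^1_{[\co,m]},\ldots,I^M_{[\co,m]}$ of $\sigma_{[\co,m]}$ and, for every $n\in\N$, bands $I^1_{[\co,m,n]},\ldots,I^{M+1}_{[\co,m,n]}$ of $\sigma_{[\co,m,n]}$ such that, for all $i$, $j$ and $n$,
\begin{itemize}[leftmargin=3.5em]
\item[(A1)] $I^i_{[\co,m]}\strict I$;
\item[(A2)] $I^i_{[\co,m]}$ does not have weak backward type $B$;
\item[(B1)] $I^j_{[\co,m,n]}\strict I^j_{[\co,m,n-1]}$, where $I^j_{[\co,m,0]}:=I$;
\item[(B2)] $I^j_{[\co,m,n]}$ does not have weak backward type $A$;
\item[(I)] $I^1_{[\co,m,n]}\prec I^1_{[\co,m]}\prec I^2_{[\co,m,n]}\prec\cdots\prec I^M_{[\co,m]}\prec I^{M+1}_{[\co,m,n]}$.
\end{itemize}
In (A2) and (B2), the backward type refers to the tuple in the subscript.
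\end{defn}

\begin{defn}\label{def:type}
A band has \emph{type $A$} if it has backward type $A$ and $m$-forward type $A$ for every $m\in\N$. \emph{Type $B$} is defined in the same way.
\end{defn}

\begin{rem*}
The space $\mathscr{C}$ of \cite{BBL26} also contains $[0]$ and the tuples with last digit $c_k\in\{-1,0\}$. The types are defined there only for tuples to which every $m\in\N$ can be appended, and these form the set $\Cp$. Theorem~\ref{thm:main} is therefore the full statement of \cite[Thm.~1.1]{BBL26}.
\end{rem*}

\section{Proof of the main theorem and a consequence}\label{sec:main}

We derive Theorem~\ref{thm:main} from the next two statements, which are proved in Sections~\ref{sec:traces} and~\ref{sec:phase}, respectively.

\begin{lem}[Exclusion]\label{lem:exclusion}
Let $V\neq0$, $\co\in\Cp$ and $m\in\N$. No band of one of the three sets $\sigma_\co$, $\sigma_{[\co,m]}$, $\sigma_{[\co,m+1]}$ is contained in both of the other two.
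\end{lem}

\begin{prop}[Subdivision]\label{prop:subdivision}
Let $V\neq0$, $\co\in\Cp$ and $\ell\in\{-1,0\}$, and let $I$ be a band of $\sigma_\co$ with $I\subseteq\sigma_{[\co,\ell]}$. Then there are bands $I^j_{[\co,m]}\strict I$ of $\sigma_{[\co,m]}$, for $m\in\N$ and $1\leq j\leq m-\ell-1$, such that for every $m\in\N$, with $M:=m-\ell-1$,
\begin{equation}\label{eq:chain}
I^1_{[\co,m+1]}\prec I^1_{[\co,m]}\prec I^2_{[\co,m+1]}\prec\cdots\prec I^M_{[\co,m]}\prec I^{M+1}_{[\co,m+1]}.
\end{equation}
\end{prop}

Here $\ell=0$ corresponds to type $A$ and $\ell=-1$ to type $B$, so $M$ agrees with Definition~\ref{def:forward}. A count now determines the backward types.

\begin{prop}[Dichotomy]\label{prop:dichotomy}
Let $V\neq0$ and $\co\in\Cp$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No band of $\sigma_\co$ has both weak backward types.
\item Exactly $q_\co-q_{[\co,0]}$ bands of $\sigma_\co$ have backward type $A$, and the other $q_{[\co,0]}$ bands have backward type $B$.
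\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (b) holds for some $\co$, and let $m\in\N$. Applying Proposition~\ref{prop:subdivision} to each band of $\sigma_\co$, we obtain
\begin{equation}\label{eq:count}
(m-1)\big(q_\co-q_{[\co,0]}\big)+m\,q_{[\co,0]}=q_{[\co,m-1]}
\end{equation}
distinct bands of $\sigma_{[\co,m]}$, each strictly contained in a band of $\sigma_\co$.

We now use induction on the sum of the digits. The band $\sigma_{[0,0]}=[-2,2]$ lies strictly inside $\sigma_{[0,0,0]}=\R$, and it is not contained in $\sigma_{[0,0,-1]}=[-2-V,2-V]$. The band $\sigma_{[0,0,1]}=[V-2,V+2]$ lies strictly inside $\sigma_{[0,0,1,-1]}=\R$, and it is not contained in $\sigma_{[0,0,1,0]}=[-2,2]$. Since $q_{[0,0,0]}=0$ and $q_{[0,0,1,0]}=1$, this settles the tuples $[0,0]$ and $[0,0,1]$.

Any other $\dd\in\Cp$ equals $[\co,m+1]$ or $[\co,m,1]$ for some $\co\in\Cp$ and $m\in\N$. Both $\co$ and $[\co,m]$ have a smaller digit sum than $\dd$. By \eqref{eq:dual} and \eqref{eq:q}, the set $\sigma_\dd=\sigma_{[\co,m+1]}=\sigma_{[\co,m,1]}$ has $q_\dd=q_{[\co,m]}+q_\co$ bands, and
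\begin{equation}\label{eq:parents}
\big(\sigma_{[\dd,0]},\ \sigma_{[\dd,-1]},\ q_{[\dd,0]}\big)=
\begin{cases}
\big(\sigma_\co,\ \sigma_{[\co,m]},\ q_\co\big), & \dd=[\co,m+1],\\[2pt]
\big(\sigma_{[\co,m]},\ \sigma_\co,\ q_{[\co,m]}\big), & \dd=[\co,m,1].
\end{cases}
\end{equation}
So (a) for $\dd$ follows from Lemma~\ref{lem:exclusion}.

The count \eqref{eq:count} for the pair $(\co,m+1)$ gives $q_{[\co,m]}$ bands of $\sigma_\dd$ strictly inside bands of $\sigma_\co$. For the pair $([\co,m],1)$ it gives $q_{[\co,m,0]}=q_\co$ bands of $\sigma_\dd$ strictly inside bands of $\sigma_{[\co,m]}$. By (a), no band belongs to both families. Together they therefore comprise all $q_\dd$ bands. In view of \eqref{eq:parents}, this is (b) for $\dd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $V\neq0$, $\co\in\Cp$ and a band $I$ of $\sigma_\co$. By Proposition~\ref{prop:dichotomy}, $I$ has exactly one backward type. Put $\ell:=0$ if it is $A$ and $\ell:=-1$ if it is $B$. Let $m\in\N$ and $M:=m-\ell-1$. We verify Definition~\ref{def:forward}, starting from the bands of Proposition~\ref{prop:subdivision}.

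\smallskip
\underline{Properties (A1) and (A2).} The bands $I^i_{[\co,m]}$ satisfy (A1). As $\sigma_{[\co,m,0]}=\sigma_\co$, they have backward type $A$, and Proposition~\ref{prop:dichotomy}~(a) gives (A2).

\smallskip
\underline{Properties (B1) and (B2).} For $1\leq j\leq M+1$ put $I^j_{[\co,m,1]}:=I^j_{[\co,m+1]}\strict I$. Suppose that $I^j_{[\co,m,n]}\strict I^j_{[\co,m,n-1]}$ has been constructed. This band has backward type $B$, because $\sigma_{[\co,m,n,-1]}=\sigma_{[\co,m,n-1]}$. It thus satisfies (B2) by Proposition~\ref{prop:dichotomy}~(a). By Proposition~\ref{prop:subdivision} for the tuple $[\co,m,n]$, it also strictly contains a band of $\sigma_{[\co,m,n,1]}=\sigma_{[\co,m,n+1]}$. We take that band as $I^j_{[\co,m,n+1]}$.

\smallskip
\underline{Property (I).} Let $1\leq j\leq M$ and $n\in\N$. By (B1) and \eqref{eq:chain},
\[
R\big(I^j_{[\co,m,n]}\big)<R\big(I^j_{[\co,m]}\big)
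\quad\text{and}\quad
L\big(I^j_{[\co,m]}\big)<L\big(I^{j+1}_{[\co,m,n]}\big).
\]
By (B2), the band $I^j_{[\co,m]}$ of $\sigma_{[\co,m,n,0]}$ contains neither $I^j_{[\co,m,n]}$ nor $I^{j+1}_{[\co,m,n]}$. This forces
\[
L\big(I^j_{[\co,m,n]}\big)<L\big(I^j_{[\co,m]}\big)
\quad\text{and}\quad
R\big(I^j_{[\co,m]}\big)<R\big(I^{j+1}_{[\co,m,n]}\big),
\]
and (I) follows. Hence $I$ has exactly one type, namely its backward type.

\smallskip
\underline{Independence of $V$.} For $\ell\in\{-1,0\}$, let $I(V)$ be the $i$-th band of $\sigma_\co(V)$ and $J(V)$ the $j$-th band of $\sigma_{[\co,\ell]}(V)$. By Proposition~\ref{prop:dichotomy}, a weak backward type implies the corresponding backward type. Therefore
\begin{equation}\label{eq:clopen}
\{V\neq0 : I(V)\subseteq J(V)\}=\{V\neq0 : I(V)\strict J(V)\}.
\end{equation}
The band edges are continuous, so the left side is closed and the right side is open in $\R\setminus\{0\}$. On each of the two half-lines, the inclusion thus holds everywhere or nowhere. So the type of $I(V)$ is constant there.
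\end{proof}

The same two arguments, counting and continuity, show that the whole hierarchy is independent of the coupling.

\begin{cor}\label{cor:unique}
Let $V\neq0$, $\co\in\Cp$ and $m\in\N$, and let $I$ be a band of $\sigma_\co$. Then $I$ contains exactly $M$ bands of $\sigma_{[\co,m]}$, and the bands $I^i_{[\co,m]}$ and $I^j_{[\co,m,n]}$ in Definition~\ref{def:forward} are unique. If the position of $I$ in $\sigma_\co$, counted from the left, is fixed, then their positions in $\sigma_{[\co,m]}$ and $\sigma_{[\co,m,n]}$ are constant on $V>0$ and on $V<0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:dichotomy}, exactly $q_{[\co,m]}-q_\co=q_{[\co,m-1]}$ bands of $\sigma_{[\co,m]}$ lie in $\sigma_\co$. So \eqref{eq:count} accounts for all of them, which proves the first claim. This claim, used for the pairs $(\co,m)$, $(\co,m+1)$ and $([\co,m,n],1)$, leaves no choice of bands in (A1) and (B1). Property (I) fixes their numbering. Finally, each inclusion in (A1) and (B1) is of the kind considered in \eqref{eq:clopen}, so it persists on a half-line.
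\end{proof}

\section{Describing the spectra by traces}\label{sec:traces}

For a reduced fraction $\alpha=\frac pq\in[0,1]$ and $E,V\in\R$, the transfer matrix over one period is
\[
T_\alpha:=
\begin{pmatrix}E-V\omega_\alpha(q-1)&-1\\1&0\end{pmatrix}
\cdots
\begin{pmatrix}E-V\omega_\alpha(0)&-1\\1&0\end{pmatrix}.
\]
For the two exceptional values of $\varphi$, set
\[
T_\infty:=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\qquad
T_{-1}:=\begin{pmatrix}E+V&-1\\1&0\end{pmatrix}.
\]
We write $T_\dd:=T_{\varphi(\dd)}$ and $t_\dd:=\tr T_\dd$. The following summarizes the Floquet theory that we use; see \cite[Ch.~7]{Tes00} and \cite[Ch.~5]{Sim11}.

\begin{prop}\label{prop:floquet}
Let $H$ be a discrete Schr\"odinger operator on $\ell^2(\Z)$ with a real $q$-periodic potential. Let $T(E)$ be its transfer matrix over one period, so that $t:=\tr T$ is a monic polynomial of degree $q$. The roots of $t^2-4$ are real and, listed with multiplicity, satisfy $E_1<E_2\leq E_3<E_4\leq\cdots\leq E_{2q-1}<E_{2q}$. We have
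\[
\sigma(H)=\{E\in\R : |t(E)|\leq2\}=\bigcup_{j=1}^q[E_{2j-1},E_{2j}],
\]
and $t$ maps each of these intervals homeomorphically onto $[-2,2]$. If $E_{2j}=E_{2j+1}$, then $T(E_{2j})=\pm\mathbb{I}$.
\end{prop}

In particular $\sigma_\dd=\{E\in\R : |t_\dd(E)|\leq2\}$. For $\varphi(\dd)\in\{-1,\infty\}$ this holds by inspection.

\begin{lem}[Trace identities]\label{lem:traces}
Let $\co\in\Cp$ and $F(x,y,z):=x^2+y^2+z^2-xyz$. Then
\begin{alignat}{2}
t_{[\co,m+1]}&=t_\co t_{[\co,m]}-t_{[\co,m-1]},&\qquad m&\geq0,\label{eq:recursion}\\
F\big(t_\co,t_{[\co,m]},t_{[\co,m+1]}\big)&=4+V^2,&\qquad m&\geq-1.\label{eq:fricke}
\end{alignat}
\end{lem}

Identity \eqref{eq:fricke} is known as the Fricke--Vogt invariant.

\begin{proof}
Lemma~\ref{lem:words} gives $t_{[\co,m]}=\tr(T_{[\co,0]}T_\co^m)$ for $m\geq0$. Since $T_\co^2=t_\co T_\co-\mathbb{I}$, we get \eqref{eq:recursion} for $m\geq1$. Let $m=0$. If $\co=[0,0]$, then \eqref{eq:recursion} reads $E-V=2E-(E+V)$. Otherwise $\co=[\dd,n]$ with $\dd\in\Cp$ and $n\in\N$. By \eqref{eq:dual} it then reads $t_{[\dd,n+1]}=t_{[\dd,n]}t_\dd-t_{[\dd,n-1]}$, which was just proved.

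The polynomial $F$ is symmetric and satisfies $F(x,y,xy-z)=F(x,y,z)$. So by \eqref{eq:recursion}, the left side of \eqref{eq:fricke} does not depend on $m$; call it $F_\co$. Taking $m=0$ and using \eqref{eq:dual}, we find $F_{[\dd,n]}=F(t_{[\dd,n]},t_\dd,t_{[\dd,n+1]})=F_\dd$. Hence $F_\co=F_{[0,0]}=F(E,2,E-V)=4+V^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bands}]
If $T_\co=\pm\mathbb{I}$ at some energy, then $t_\co=\pm2$ and, by Lemma~\ref{lem:words}, $t_{[\co,1]}=\pm t_{[\co,0]}$ there. Then \eqref{eq:fricke} yields $V=0$. So for $V\neq0$ the $q_\co$ intervals of Proposition~\ref{prop:floquet} are disjoint, and they are the bands of $\sigma_\co$. Their endpoints are the ordered roots of the monic polynomial $t_\co^2-4$, whose coefficients are continuous in $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exclusion}]
Let $x,y,z$ be the traces $t_\co,t_{[\co,m]},t_{[\co,m+1]}$ in any order. Completing the square in \eqref{eq:fricke} gives
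\begin{equation}\label{eq:square}
(2z-xy)^2=4V^2+(4-x^2)(4-y^2).
\end{equation}
Suppose that $|x|\leq2$ and $|y|\leq2$ on a band $J$ of $\{|z|\leq2\}$. At one endpoint of $J$ we have $z=2$, so $2z-xy\geq0$. At the other we have $z=-2$, so $2z-xy\leq0$. Hence $2z-xy$ vanishes somewhere in $J$. But the right side of \eqref{eq:square} is at least $4V^2>0$ on $J$, a contradiction.
\end{proof}

\section{Proving the subdivision of a band}\label{sec:phase}

In this section $V$, $\co$, $\ell$ and $I=[a,b]$ are as in Proposition~\ref{prop:subdivision}. On $I$, the recursion \eqref{eq:recursion} acts as a rotation. This lets us describe all the sets $\sigma_{[\co,m]}$ inside $I$ at once.

\begin{lem}\label{lem:phase}
There are continuous functions $\theta,\eta,\delta:I\to\R$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta$ increases strictly from $\theta(a)=0$ to $\theta(b)=\pi$;
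\item $|\eta|\leq\delta<\frac\pi2$ on $I$, and $\delta(a)=\delta(b)=0$;
\item for all $k\in\N_0$ and $E\in(a,b)$,
\[
E\in\sigma_{[\co,k+\ell]}\quad\Longleftrightarrow\quad
\dist\big(k\theta(E)+\eta(E),\pi\Z\big)\leq\delta(E).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The trace $t_\co$ maps $I$ homeomorphically onto $[-2,2]$. With $\varepsilon:=t_\co(a)/2\in\{-1,1\}$, the equation $\varepsilon t_\co=2\cos\theta$ thus defines a continuous $\theta$ satisfying (a). For $k\in\N_0$ put
\[
y_k:=\varepsilon^k t_{[\co,k+\ell]},\qquad \zeta_k:=y_{k+1}-e^{-\ui\theta}y_k.
\]
For $k\geq1$, \eqref{eq:recursion} says that $y_{k+1}=2y_k\cos\theta-y_{k-1}$, that is, $\zeta_k=e^{\ui\theta}\zeta_{k-1}$. By \eqref{eq:fricke},
\[
|\zeta_0|^2=y_1^2-2y_0y_1\cos\theta+y_0^2=4+V^2-t_\co^2=V^2+4\sin^2\theta.
\]
Since $V\neq0$, the function $\zeta_0$ has no zeros, and so it has a continuous argument $\eta$ on $I$. Moreover,
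\[
\delta:=\arcsin\frac{2\sin\theta}{|\zeta_0|}
\]
is continuous, takes values in $[0,\frac\pi2)$, and vanishes exactly at $a$ and $b$. Taking imaginary parts in $\zeta_k=|\zeta_0|e^{\ui(k\theta+\eta)}$, we obtain
\begin{equation}\label{eq:sine}
y_k\sin\delta=2\sin(k\theta+\eta).
\end{equation}
On $(a,b)$, the condition $|y_k|\leq2$ is therefore equivalent to $|\sin(k\theta+\eta)|\leq\sin\delta$. This is (c).

The assumption $I\subseteq\sigma_{[\co,\ell]}$ means that $|y_0|\leq2$ on $I$. By \eqref{eq:sine}, $\dist(\eta,\pi\Z)\leq\delta<\frac\pi2$ on all of $I$. As $\eta$ is continuous, the multiple of $\pi$ nearest to $\eta$ is constant on $I$. Subtracting it from $\eta$ gives (b) and leaves (c) intact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subdivision}]
Let $m\in\N$ and $k:=m-\ell=M+1$.

\smallskip
\underline{Step 1: The bands.} Consider the compact sets
\[
X^j_k:=\{E\in I : |k\theta(E)+\eta(E)-j\pi|\leq\delta(E)\},\qquad j\in\Z.
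\]
By Lemma~\ref{lem:phase}, they are pairwise disjoint, and empty unless $0\leq j\leq k$. Also $a\in X^0_k$ and $b\in X^k_k$, and the union of these sets is $(\sigma_{[\co,m]}\cap I)\cup\{a,b\}$.

The continuous function $f_k:=k\theta+\eta+\delta$ has $f_k(a)=0$ and $f_k(b)=k\pi$. Hence, for $1\leq j\leq k-1$, the point
\[
e^j_k:=\min\{E\in I : f_k(E)\geq j\pi\}
\]
satisfies $f_k(e^j_k)=j\pi$ and lies in $(a,b)$. It thus belongs to $X^j_k$ and to $\sigma_{[\co,m]}$. Since $f_k\geq j\pi$ on $X^j_k$, we have $e^j_k=\min X^j_k$.

Let $I^j_{[\co,m]}$ be the band of $\sigma_{[\co,m]}$ that contains $e^j_k$. Its intersection with $I$ is connected and is covered by the disjoint compact sets $X^0_k,\ldots,X^k_k$. So this intersection lies in $X^j_k$, and the band contains neither $a$ nor $b$. Consequently
\[
I^j_{[\co,m]}\strict I\qquad\text{and}\qquad L\big(I^j_{[\co,m]}\big)=e^j_k.
\]

\smallskip
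\underline{Step 2: Their order.} We have $f_{k+1}=f_k+\theta$, and $0<\theta<\pi$ on $(a,b)$. For $1\leq j\leq k-1$ this gives $f_{k+1}(e^j_k)>j\pi$ and $f_k(e^{j+1}_{k+1})>j\pi$. Therefore
\[
e^j_{k+1}<e^j_k<e^{j+1}_{k+1},
\]
so the left endpoints in \eqref{eq:chain} increase strictly. Of two neighbours in \eqref{eq:chain}, one is a band of $\sigma_{[\co,m]}$, the other is a band of $\sigma_{[\co,m+1]}$, and both lie in $\sigma_\co$. By Lemma~\ref{lem:exclusion}, neither contains the other. Hence the right endpoints increase strictly as well, and \eqref{eq:chain} follows.
\end{proof}

\begin{rem*}
The argument of Step~1 applies to every band of $\sigma_{[\co,m]}$ that meets $X^j_k$. With Corollary~\ref{cor:unique} we get the explicit description $I^j_{[\co,m]}=X^j_{m-\ell}$. For example, let $\co=[0,0]$ and $V>0$. Then $E=-2\cos\theta$ and $\zeta_0=V+2\ui\sin\theta$, so $\eta=\delta$. It follows that $R(I^j_{[0,0,m]})=-2\cos(j\pi/m)$ for $1\leq j\leq m-1$.
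\end{rem*}

\begin{thebibliography}{BBBRT24}

\bibitem[BBBRT24]{BBBRT24}
R.~Band, S.~Beckus, B.~Biber, L.~Raymond, and Y.~Thomas, \emph{A review of a work by Raymond: Sturmian Hamiltonians with a large coupling constant -- periodic approximations and gap labels}, arXiv:2409.10920.

\bibitem[BBL24]{BBL24}
R.~Band, S.~Beckus, and R.~Loewy, \emph{The dry ten Martini problem for Sturmian Hamiltonians}, arXiv:2402.16703.

\bibitem[BBL26]{BBL26}
R.~Band, S.~Beckus, and R.~Loewy, \emph{Complete hierarchical structure of the spectral bands in the Kohmoto model}, arXiv:2607.06361.

\bibitem[BIST89]{BIST89}
J.~Bellissard, B.~Iochum, E.~Scoppola, and D.~Testard, \emph{Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. \textbf{125} (1989), 527--543.

\bibitem[Cas86]{Cas86}
M.~Casdagli, \emph{Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{107} (1986), 295--318.

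\bibitem[FLW09]{FLW09}
S.~Fan, Q.-H.~Liu, and Z.-Y.~Wen, \emph{Gibbs-like measure for spectrum of a class of one-dimensional Schr\"odinger operator with Sturm potentials}, arXiv:0909.2301.

\bibitem[Khi64]{Khi64}
A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem[KKL03]{KKL03}
R.~Killip, A.~Kiselev, and Y.~Last, \emph{Dynamical upper bounds on wavepacket spreading}, Amer. J. Math. \textbf{125} (2003), 1165--1198.

\bibitem[KKT83]{KKT83}
M.~Kohmoto, L.~P.~Kadanoff, and C.~Tang, \emph{Localization problem in one dimension: mapping and escape}, Phys. Rev. Lett. \textbf{50} (1983), 1870--1872.

\bibitem[KLS98]{KLS98}
A.~Kiselev, Y.~Last, and B.~Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem[Lot02]{Lot02}
M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.

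\bibitem[LW04]{LW04}
Q.-H.~Liu and Z.-Y.~Wen, \emph{Hausdorff dimension of spectrum of one-dimensional Schr\"odinger operator with Sturmian potentials}, Potential Anal. \textbf{20} (2004), 33--59.

\bibitem[Ray95]{Ray95}
L.~Raymond, \emph{A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain}, preprint, 1995.

\bibitem[Sim11]{Sim11}
B.~Simon, \emph{Szeg\H{o}'s theorem and its descendants}, Princeton University Press, 2011.

\bibitem[S\"ut87]{Sut87}
A.~S\"ut\H{o}, \emph{The spectrum of a quasiperiodic Schr\"odinger operator}, Comm. Math. Phys. \textbf{111} (1987), 409--415.

\bibitem[Tes00]{Tes00}
G.~Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, Mathematical Surveys and Monographs, vol.~72, American Mathematical Society, 2000.

\end{thebibliography}

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Mechanical words and transfer matrices}\label{app:words}

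The following formula expresses the classical concatenation rule for mechanical words; see \cite{BIST89}, \cite[Ch.~2]{Lot02} and \cite[Sec.~3]{BBBRT24}. We prove it to keep the paper self-contained.

\begin{lem}\label{lem:words}
For $\co\in\Cp$ and $m\in\N_0$, we have $t_{[\co,m]}=\tr\big(T_{[\co,0]}T_\co^m\big)$.
\end{lem}

\begin{proof}
Let $r=\frac pq$ and $s=\frac{p'}{q'}$ be reduced fractions in $[0,1]$ with $p'q-pq'=1$. Their mediant $\mu:=\frac{p+p'}{q+q'}$ is reduced as well, and
\begin{alignat*}{2}
n\mu-nr&=\frac{n}{q(q+q')}\in\Big[0,\frac1q\Big),&\qquad 0&\leq n\leq q,\\
(q+n)\mu-(p+ns)&=\frac{q'-n}{q'(q+q')}\in\Big[0,\frac1{q'}\Big),&\qquad 0&\leq n\leq q'.
\end{alignat*}
As $nr\in\frac1q\Z$ and $ns\in\frac1{q'}\Z$, we get $\lfloor n\mu\rfloor=\lfloor nr\rfloor$ and $\lfloor(q+n)\mu\rfloor=p+\lfloor ns\rfloor$ in these ranges. Since $\omega_\alpha(n)=\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor$, the period of $\omega_\mu$ is the period of $\omega_r$ followed by that of $\omega_s$. Thus $T_\mu=T_sT_r$. This also holds for $r=\frac01$ and $s=\frac10$, because $T_1=T_\infty T_0$.

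Now let $\co=[0,0,c_1,\ldots,c_k]$. By \eqref{eq:cf}, $\varphi(\co)$ and $\varphi([\co,m])$ form such a pair, with mediant $\varphi([\co,m+1])$. Here $\varphi(\co)$ plays the role of $r$ if $k$ is even and of $s$ if $k$ is odd. By induction on $m$, we have $T_{[\co,m]}=T_{[\co,0]}T_\co^m$ in the first case and $T_{[\co,m]}=T_\co^mT_{[\co,0]}$ in the second. Both products have the stated trace.
\end{proof}

\end{document}
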